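# A short proof of Thunder's theorems on decomposable form inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a decomposable form of degree $d$ in $n$ variables with integral coefficients. Thunder proved that $|F(\mathbf x)|\le m$ has finitely many integral solutions for every $m$ exactly when $F$ is of finite type. He also proved that their number is then at most $c(n,d)m^{n/d}$, as W. M. Schmidt had conjectured for norm forms. We give a short proof. The solutions fall into boundedly many classes, on each of which every linear factor varies by at most a fixed power of $2m$. The bound then follows from the pigeonhole principle. We also recover Thunder's volume bound and his asymptotic formula, with no loss in the error term.

## Introduction

Let $F(\mathbf X)=L_1(\mathbf X)\cdots L_d(\mathbf X)\in\mathbb Z[\mathbf X]$ be a nonzero form in $n\ge2$ variables, the $L_i$ being linear forms with complex coefficients. For real $m\ge1$ let $N_F(m)$ be the number of $\mathbf x\in\mathbb Z^n$ with
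$$|F(\mathbf x)|\le m. \tag{1}$$
The real solutions have volume $m^{n/d}V(F)$, where $V(F)$ is the volume for $m=1$. The *height* of $F$ is $\mathcal H(F)=\prod\|L_i\|$, where $\|L_i\|$ is the Euclidean length of the coefficient vector.

For irreducible binary forms of degree at least 3, the finiteness of $N_F(m)$ is due to Thue [T], and the relation $N_F(m)\sim m^{2/d}V(F)$ to Mahler [M]. In more variables, Schmidt [S1] established finiteness for nondegenerate norm forms. He conjectured in [S2] that these satisfy $N_F(m)\le c(n,d)m^{n/d}$, and Evertse [E2] obtained a uniform bound with a somewhat larger exponent.

The conjecture was settled by Thunder [T1]. He calls $F$ of *finite type* if its restriction $G$ to each nonzero rational subspace, $\mathbb R^n$ included, has $V(G)<\infty$. We prove his three theorems, keeping his numbering; the central one is Theorem 2. All constants implied by $\ll$ and $O$ are effectively computable in terms of $n$ and $d$.

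**Theorem 1.** *Suppose that $V(F)<\infty$ and that $F$ has no zero in $\mathbb Z^n\setminus\{\mathbf 0\}$. Then $V(F)\ll1$.*

**Theorem 2.** *The form $F$ is of finite type if and only if $N_F(m)<\infty$ for every $m$. In that case $N_F(m)\ll m^{n/d}$.*

**Theorem 3.** *Suppose that $F$ is of finite type and $d>n$. Then*
$$|N_F(m)-m^{n/d}V(F)|\ll \mathcal H(F)^{c}\,m^{(n-1)/(d-a)}(1+\log m)^{n-2},$$
*where the rational numbers $a,c$, defined in Section 1, satisfy*
$$1\le a\le\frac dn-\frac1{n(n-1)},\qquad 1\le c<\binom{d-1}{n-1}.$$
*When the discriminant of $F$ is nonzero, $a=1$ and $c=\binom{d-1}{n-1}-1$.*

The condition $d>n$ excludes only definite binary quadratic forms, which are set aside in [T1] too. Our $a$ and $c$ are at most the exponents $a(F)$ and $c(F)$ used there.

Thunder deduces Theorem 2 from Theorem 1. He covers the real solutions by convex sets, estimates their number and volumes, and compares lattice point counts with volumes. The refinements by Thunder [T2] and Stewart [St] rest on the same covering lemmas. A $p$-adic extension is due to Liu [L].

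Our proof of Theorem 2 uses none of these estimates, nor Theorem 1, nor successive minima. We carry a different statement through the induction on $n$: the vectors $(\log|L_i(\mathbf x)|)_i$ of the nonzero solutions lie in $O(1)$ cubes of side $O(\log 2m)$. Crude estimates suffice for this, since fixed powers of $m$ cost nothing. The statement implies that the first minima $\mu(\mathbf t)$ of a certain family of norms satisfy $\sum\mu(\mathbf t)^{-n}\ll1$. The pigeonhole principle gives $N_F(m)-1\ll m^{n/d}\sum\mu(\mathbf t)^{-n}$, so the exact exponent comes out with no logarithmic loss.

These two steps are the part that I believe to be new. The preparations are proved in full, but their ideas are older:

- Lemmas 2, 4 and 6 are versions of Lemmas 2–3, 4–5 and 12 of [T1].
- Lemma 5 is the application of the subspace theorem made there.
- Using a form of least height to force solutions into subspaces goes back to Schmidt [S2], [S3], and appears in Lemma 6 of [T1] and its application.
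- The deductions of Theorems 1 and 3 follow Thunder's outline, with Lemma 8 in place of his Lemmas 7 and 15.

As in [T1], the one deep input is the quantitative subspace theorem.

Section 1 fixes notation and Section 2 treats the height. Section 3 disposes of the large solutions, and Section 4 of the forms with infinitely many solutions. Section 5 contains the main argument. Section 6 is needed only for Theorems 1 and 3. The theorems are deduced in Section 7.

## 1. Definitions and a lemma on lattice points

Write $\mathcal H=\mathcal H(F)$, and scale the factors so that $\|L_i\|=\mathcal H^{1/d}$ for all $i$. The forms $F\circ T$ with $T\in\mathrm{GL}_n(\mathbb Z)$ are *equivalent* to $F$, and have the same $N_F$ and $V(F)$. Only finitely many integral forms have height below a given bound. So each equivalence class contains a form of least height, which we call *reduced*.

The restriction of $F$ to a rational subspace $W$ is regarded as an integral form of degree $d$ in $\dim W$ variables, by choosing a basis of $W\cap\mathbb Z^n$.

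For a subspace $U\subseteq\mathbb R^n$, let $z(U)$ be the number of indices $i$ such that $L_i$ vanishes on $U$. Borrowing a word from invariant theory, call a form *stable* if it is nonzero and
$$z(U)<\frac dn\operatorname{codim}U\qquad\text{whenever }\{\mathbf 0\}\ne U\ne\mathbb R^n .$$
Call it *totally stable* if its restriction to every nonzero rational subspace is stable. A totally stable form has no nontrivial integral zero.

Complex conjugation permutes the $L_i$ up to scalars of modulus 1. We will use the following remark: if a space of linear forms has dimension $r$ and is closed under conjugation, then its common real zeros form a subspace of codimension $r$.

Applied to the span of all the factors, the remark shows that the factors of a stable form have rank $n$. In particular $d\ge n$. Applied to the span of $L_1$ and $\overline{L_1}$, it shows that a stable form with $d=n\ge2$ is a definite binary quadratic form.

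Now let $F$ be stable with $d>n\ge2$. An $n$-element set $I\subset\{1,\dots,d\}$ is a *basis* if the $L_i$, $i\in I$, are independent. For a basis $I$ put
$$D_I=|\det(L_i)_{i\in I}|,\qquad \Delta_I=D_I\Big/\prod_{i\in I}\|L_i\|\le1 .$$
Let $b$ be the largest number of bases having an index in common. Exchanging an outside index into a basis shows that $2\le b\le\binom{d-1}{n-1}$. Define
$$a=\max\Big\{1,\ \max_{\{\mathbf 0\}\ne U\ne\mathbb R^n}\frac{z(U)}{\operatorname{codim}U}\Big\},\qquad c=b-\frac1a,\qquad \eta=\frac da-n .$$
We have $a=z/k$ for positive integers $z\le d$ and $k\le n-1$ with $kd-nz\ge1$. This gives the bounds for $a$ and $c$ in Theorem 3, and also
$$1/d\le\eta\le d. \tag{2}$$
If the discriminant is nonzero, any $n$ factors are independent, so $a=1$ and $b=\binom{d-1}{n-1}$.

(For comparison with [T1], note that the span of the factors vanishing on $U$ has a basis which begins a tuple of Thunder's set $J(F)$. Hence $a\le a(F)$. Since $b(F)=n!\,b$ and $a(F)\le d/n$, his definition of $c(F)$ gives $c(F)\ge b-1/a(F)\ge c$.)

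The following two facts are standard.

**Lemma 1.** (a) *Suppose a norm on $\mathbb R^n$ is at least $\mu>0$ on $\mathbb Z^n\setminus\{\mathbf 0\}$, and let $R\ge\mu$. Then a rational subspace $W$ of dimension $k$ contains at most $(3R/\mu)^k$ integral points of norm at most $R$.*

(b) *If $\mathbf y_1,\dots,\mathbf y_n\in\mathbb Z^n$ are independent, then $\mathbb Z^n$ has a basis consisting of points $\sum\theta_j\mathbf y_j$ with $0\le\theta_j\le1$.*

*Proof.* (a) Let $q=\lfloor 2R/\mu\rfloor+1\le3R/\mu$. If two of the points are congruent modulo $q$, their difference divided by $q$ is an integral point of norm less than $\mu$, so they coincide. The lattice $W\cap\mathbb Z^n$ has $q^k$ classes modulo $q$.

(b) For each $j$, take an integral point in the span of $\mathbf y_1,\dots,\mathbf y_j$ whose $\mathbf y_j$-coefficient is positive and least. Reduce its other coefficients modulo 1. These $n$ points generate $\mathbb Z^n$. ∎

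## 2. Two inequalities for the height

For a linear form $M$ over a number field $K$, the absolute height is $H(M)=\prod_v\|M\|_v^{w_v}\ge1$. Here $|\cdot|_v$ extends a standard absolute value of $\mathbb Q$, and $w_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The norm $\|\cdot\|_v$ is Euclidean at the infinite places and is the maximum norm at the finite ones.

**Lemma 2.** *Let $F$ be stable with $d>n\ge2$. Each $L_i$ is proportional to a form $M_i$ over a number field of degree at most $d$, with $1\le H(M_i)\le\mathcal H$. Moreover*
$$\prod_{I}\Delta_I\ge\mathcal H^{-b}, \tag{3}$$
*where $I$ runs through any collection of distinct bases.*

*Proof.* Let $M_i$ be the multiple of $L_i$ whose first nonzero coefficient is 1. Every automorphism of $\mathbb C$ permutes $M_1,\dots,M_d$. This gives the degree bound, and shows that $F=qM_1\cdots M_d$ with $q\in\mathbb Q$. Let $K$ be the field generated by all the coefficients.

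The product $|q|_v\prod_i\|M_i\|_v$ equals $\mathcal H$ for infinite $v$. For finite $v$ it is at most 1, by Gauss's lemma. Hence $\prod_iH(M_i)\le\mathcal H$.

Since $\Delta_I\le1$, it suffices to prove (3) for the collection of all bases. Put
$$\delta_v=\prod_I\frac{|\det(M_i)_{i\in I}|_v}{\prod_{i\in I}\|M_i\|_v}.$$
Then $\delta_v=\prod_I\Delta_I$ for infinite $v$, and $\delta_v\le1$ for finite $v$. By the product formula,
$$\prod_I\Delta_I\ge\prod_v\delta_v^{w_v}=\prod_I\prod_{i\in I}H(M_i)^{-1}\ge\mathcal H^{-b}.\qquad∎$$

**Lemma 3.** *Let $F$ be reduced. If $n$ independent integral points $\mathbf y$ satisfy $|L_i(\mathbf y)|\le\rho_i$ for $i=1,\dots,d$, then $\mathcal H\le n^{2d}\rho_1\cdots\rho_d$.*

*Proof.* Let the columns of $T\in\mathrm{GL}_n(\mathbb Z)$ be the basis from Lemma 1(b). The coefficients of $L_i\circ T$ have modulus at most $n\rho_i$. Thus $\mathcal H\le\mathcal H(F\circ T)\le\prod_i(n^{3/2}\rho_i)$. ∎

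## 3. Linear factors and large solutions

In this section $F$ is stable and $d>n\ge2$. For $\mathbf x\in\mathbb R^n$ with $F(\mathbf x)\ne0$, put
$$\ell_i=\frac{|L_i(\mathbf x)|}{\|L_i\|\,\|\mathbf x\|}\in(0,1].$$
Every basis $J$ satisfies
$$\max_{j\in J}\ell_j\ge\Delta_J/n!. \tag{4}$$
To see this, expand the determinant of the forms $L_j/\|L_j\|$ in an orthonormal frame containing $\mathbf x/\|\mathbf x\|$.

**Lemma 4.** *For every $\mathbf x\in\mathbb R^n$ with $F(\mathbf x)\ne0$ there is a basis $I$ with*
$$D_I^{-1}\prod_{i\in I}|L_i(\mathbf x)|\ll\mathcal H^c\,|F(\mathbf x)|^{1/a}\,\|\mathbf x\|^{-\eta}.$$

*Proof.* Choose the basis $I$ to minimize $p=\prod_{i\in I}\ell_i$, and let $\sigma=\max_{i\in I}\ell_i$. Expand any $L_j$ in this basis. If $L_i$ occurs in the expansion, then $i$ can be exchanged for $j$, so $\ell_i\le\ell_j$.

Hence, for $0<s\le\sigma$, the span of the $L_j$ with $\ell_j<s$ has dimension $\#\{i\in I:\ell_i<s\}<n$. This span is closed under conjugation, so the definition of $a$ gives
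$$\#\{j:\ell_j<s\}\le a\,\#\{i\in I:\ell_i<s\}.$$
Integrating against $ds/s$ over $(0,\sigma)$ yields $\prod_j\min(1,\ell_j/\sigma)\ge(p/\sigma^n)^a$. Multiply by $\prod_j\max(\ell_j,\sigma)$. Since $\sigma\le1\le a$, we obtain
$$\prod_{j=1}^d\ell_j\ge p^a\prod_{j\notin I}\max(\ell_j,\sigma).$$

Each $j\notin I$ belongs to a basis $J_j\subset I\cup\{j\}$, and $\max(\ell_j,\sigma)\gg\Delta_{J_j}$ by (4). These bases differ from each other and from $I$. So by (3),
$$\frac{|F(\mathbf x)|}{\mathcal H\|\mathbf x\|^d}=\prod_{j=1}^d\ell_j\gg p^a\,\frac{\mathcal H^{-b}}{\Delta_I}\ge\Big(\frac{p\,\mathcal H^{-b}}{\Delta_I}\Big)^a,$$
where the last step uses $\mathcal H^{-b}\le\Delta_I$. The left side in the lemma equals $\|\mathbf x\|^np/\Delta_I$, so taking $a$-th roots finishes the proof. ∎

We quote Evertse's form of Schmidt's quantitative subspace theorem.

**Subspace theorem** ([E1, Corollary]). *Let $M_1,\dots,M_n$ be independent linear forms in $n$ variables, each defined over a number field of degree at most $D$ and of absolute height at most $H$. Let $0<\delta<1$. Then the primitive $\mathbf x\in\mathbb Z^n$ with $\|\mathbf x\|\ge H$ and*
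$$|M_1(\mathbf x)\cdots M_n(\mathbf x)|<|\det(M_1,\dots,M_n)|\,\|\mathbf x\|^{-\delta}$$
*lie in at most $2^{60n^2}\delta^{-7n}\log 4D\,\log\log4D$ proper rational subspaces.*

**Lemma 5.** *There is a positive $C\ll1$ such that the integral points with $0<|F(\mathbf x)|\le m$ and $\|\mathbf x\|\ge(2m\mathcal H)^C$ lie in $O(1)$ proper rational subspaces.*

*Proof.* Write $\mathbf x=g\mathbf x'$ with $g\ge1$ and $\mathbf x'$ primitive. Then $g^d\le m$, so $\mathbf x'$ is a solution of length at least $(2m\mathcal H)^{C-1}$. For $C$ large enough, this length exceeds $\mathcal H$, and Lemma 4 and (2) give a basis $I$ with
$$\prod_{i\in I}|L_i(\mathbf x')|<D_I\|\mathbf x'\|^{-1/(2d)}.$$
This inequality is unchanged when the $L_i$ are replaced by the $M_i$ of Lemma 2. Apply the subspace theorem to each basis. ∎

## 4. The unstable case

**Lemma 6.** *If a form $F$, possibly zero, is not stable, then $V(F)=\infty$, and $N_F(m)=\infty$ for some $m$.*

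*Proof.* We may assume $F\ne0$. Take $U$ of codimension $k$, with $0<k<n$ and $nz(U)\ge kd$. For $s\ge1$ let
$$P_s=\{\mathbf u+\mathbf v:\ \mathbf u\in U,\ \mathbf v\in U^\perp,\ \|\mathbf u\|\le ns^k,\ \|\mathbf v\|\le ns^{k-n}\}.$$
This symmetric convex body has volume independent of $s$ and at least $2^n$. On it,
$$|F|\le(2n)^d\,\mathcal H\,s^{(k-n)z(U)+k(d-z(U))}\le(2n)^d\,\mathcal H .$$
Fix $m\ge\max\{1,(2n)^d\mathcal H\}$. The parts of $P_1,P_2,P_4,\dots$ where $\|\mathbf u\|>ns^k/2$ are disjoint and have equal positive volumes. Hence $V(F)=\infty$.

By Minkowski's theorem, each $P_s$ contains a nonzero integral solution of (1). If $N_F(m)$ were finite, one such point would lie in $P_s$ for arbitrarily large $s$, and therefore in $U$. But $F$ vanishes on $U$, so all integral multiples of that point would be solutions, a contradiction. ∎

## 5. Classes of solutions

For $F(\mathbf x)\ne0$, let $\lambda(\mathbf x)\in\mathbb R^d$ have coordinates $\lambda_i(\mathbf x)=\log|L_i(\mathbf x)|$. We will repeatedly use the following observation: if $d$ real numbers are at most $Y$ and have nonnegative sum, then they lie in $[-dY,dY]$.

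**Proposition.** *Let $F$ be totally stable with $d>n\ge1$. The nonzero integral solutions of (1) can be divided into $O(1)$ classes such that*
$$\max_i|\lambda_i(\mathbf x)-\lambda_i(\mathbf y)|\ll\log2m$$
*whenever $\mathbf x$ and $\mathbf y$ lie in the same class.*

*Proof.* The assertion is unaffected by rescaling the factors or by passing to an equivalent form. We use induction on $n$. For $n=1$ one class suffices, because $1\le|x|\le m$.

Let $n\ge2$, and let $F$ be reduced. By the induction hypothesis, we may discard the solutions lying in any $O(1)$ proper rational subspaces. By Lemma 5, we are then left with solutions of length less than $(2m\mathcal H)^C$. These satisfy
$$\lambda_i(\mathbf x)\le Y:=(C+1)\log(2m\mathcal H),\qquad \sum_i\lambda_i(\mathbf x)=\log|F(\mathbf x)|\ge0.$$
Thus $\lambda(\mathbf x)\in[-dY,dY]^d$.

If $\mathcal H\le n^{4d}m^2$, then $Y\ll\log2m$, and these solutions form one class.

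If $\mathcal H>n^{4d}m^2$, then $Y\ll\log\mathcal H$. Cut $[-dY,dY]^d$ into $O(1)$ cubes of side at most $(\log\mathcal H)/(2d)$. Fix a cube and a solution $\mathbf x$ with $\lambda(\mathbf x)$ in it. Every solution $\mathbf y$ belonging to that cube satisfies $|L_i(\mathbf y)|\le\rho_i:=\mathcal H^{1/(2d)}|L_i(\mathbf x)|$, and
$$n^{2d}\rho_1\cdots\rho_d\le n^{2d}\,\mathcal H^{1/2}m<\mathcal H.$$
By Lemma 3 these $\mathbf y$ span a proper subspace, so they too may be discarded. ∎

Let $\mathcal T=\{\mathbf t\in\mathbb Z^d:\sum t_i=0\}$. For stable $F$, each $\mathbf t\in\mathcal T$ defines a norm on $\mathbb R^n$,
$$\|\mathbf x\|_{\mathbf t}=\max_ie^{-t_i}|L_i(\mathbf x)|\ \ge\ |F(\mathbf x)|^{1/d}.$$
Let $\mu(\mathbf t)$ be its minimum on $\mathbb Z^n\setminus\{\mathbf 0\}$. If $F$ has no nontrivial integral zero, then $\mu(\mathbf t)\ge1$.

A real vector with coordinate sum 0 can be moved into $\mathcal T$ by rounding each coordinate suitably up or down. Doing this to the vector with coordinates $\lambda_i(\mathbf x)-\frac1d\log|F(\mathbf x)|$, we see that
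$$\text{if }F(\mathbf x)\ne0,\text{ then }\ \|\mathbf x\|_{\mathbf t}\le e|F(\mathbf x)|^{1/d}\ \text{ for some }\mathbf t\in\mathcal T. \tag{5}$$

**Lemma 7.** *If $F$ is totally stable and $d>n\ge1$, then $\sum_{\mathbf t\in\mathcal T}\mu(\mathbf t)^{-n}\ll1$.*

*Proof.* Let $k\ge1$ be an integer. Suppose that $\mu(\mathbf t)\le e^k$, the minimum being attained at $\mathbf x$. Then $1\le|F(\mathbf x)|\le e^{dk}$. The numbers $\lambda_i(\mathbf x)-t_i$ are at most $k$ and have nonnegative sum, so they lie in $[-dk,dk]$.

By the proposition with $m=e^{dk}$, all such $\mathbf t$ lie in $O(1)$ cubes of side $O(k)$. There are therefore $O(k^d)$ of them, and our sum is $\ll\sum_{k\ge1}k^de^{-n(k-1)}\ll1$. ∎

## 6. Covering the large real solutions

This section is not used for Theorem 2. A *cell* is the set of $\mathbf x\in\mathbb R^n$ with $F(\mathbf x)\ne0$ on which $\lceil\lambda_1(\mathbf x)\rceil,\dots,\lceil\lambda_d(\mathbf x)\rceil$ take prescribed values.

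**Lemma 8.** *Let $F$ be stable with $d>n\ge2$, and let $B\ge1$. There is a countable family of symmetric convex bodies, with volumes summing to*
$$\ll\mathcal H^cm^{1/a}B^{-\eta}(\log2\mathcal H)^{n-1}(\log2B)^{n-2},$$
*such that each cell containing a real solution of (1) of length at least $B$ lies in one of them.*

*Proof.* It suffices to treat the solutions with $B\le\|\mathbf x\|\le eB$. Indeed, by (2) we can then sum the bounds for $B,eB,e^2B,\dots$.

Given such an $\mathbf x$ with $F(\mathbf x)\ne0$, take $I$ from Lemma 4 and put $u_i=\lceil\lambda_i(\mathbf x)\rceil$ for $i\in I$. The cell of $\mathbf x$ lies in
$$P=\{\mathbf y\in\mathbb R^n:|L_i(\mathbf y)|\le e^{u_i}\text{ for }i\in I\}.$$
By multilinearity, we can replace each $L_i$ by its real or its imaginary part so that the determinant has modulus at least $2^{-n}D_I$. Hence
$$\operatorname{vol}P\ll v:=D_I^{-1}e^{\sum u_i}.$$
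By Lemma 4 we have $v\le A:=C'\mathcal H^cm^{1/a}B^{-\eta}$, for a constant $1\le C'\ll1$.

Fix $I$ and an integer $j\ge0$. We count the tuples $(u_i)$ that occur with $e^{-j-1}A<v\le e^{-j}A$. This condition determines the integer $\sum u_i$. By (2) and (3), that integer is at least $-j-O(\log2\mathcal HB)$. Each $u_i$ is at most $r:=2+\log(\mathcal H^{1/d}B)$, so $|u_i|\ll j+\log2\mathcal HB$. By (3) and (4), the largest $u_i$ is at least $r-O(\log2\mathcal H)$.

Choose the position and value of the largest $u_i$, and then $n-2$ of the others; the last is determined by the sum. This gives $O\big((\log2\mathcal H)(j+\log2\mathcal HB)^{n-2}\big)$ tuples, each with $\operatorname{vol}P\ll e^{-j}A$. Sum over $j$ and $I$, and use $\log2\mathcal HB\ll(\log2\mathcal H)(\log2B)$. ∎

## 7. Proofs of the three theorems

Suppose first that $F$ is a definite binary quadratic form. It is of finite type, and $V(F)\le2\pi/\sqrt3$. Lemma 1(a) for the norm $|F|^{1/2}$ gives $N_F(m)\le9m$. So we may exclude these forms, and then a stable $F$ has $d>n$.

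*Proof of Theorem 2.* If $F$ is of finite type, or if $N_F(m)<\infty$ for all $m$, then Lemma 6 applied to the restrictions of $F$ shows that $F$ is totally stable.

Conversely, let $F$ be totally stable, and put $R=em^{1/d}$. By (5), every nonzero integral solution of (1) satisfies $\|\mathbf x\|_{\mathbf t}\le R$ for some $\mathbf t\in\mathcal T$, and then $\mu(\mathbf t)\le R$. Lemmas 1(a) and 7 give
$$N_F(m)\le1+\sum_{\mathbf t\in\mathcal T}\Big(\frac{3R}{\mu(\mathbf t)}\Big)^n\ll m^{n/d}.$$

It remains to see that $F$ is of finite type. Let $S$ be a compact subset of $\{|F|\le1\}$. For all large $m$, rounding down the coordinates of any point of $m^{1/d}S$ gives an integral point with $|F|\le2m$. Hence
$$m^{n/d}\operatorname{vol}S\le N_F(2m)\ll m^{n/d},$$
and so $V(F)\ll1$. The same argument applies to every restriction of $F$, since these are totally stable too. ∎

*Proof of Theorem 1.* By Lemma 6, $F$ is stable, and we may assume that it is reduced. Take $m=1$ and $B=(2\mathcal H)^{d(c+1)}$. The zeros of $F$ have measure zero. By Lemma 8 and (2), the real solutions of length at least $B$ have volume $O(1)$.

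Now let $0<|F(\mathbf x)|\le1$ and $\|\mathbf x\|\le B$. The $\lambda_i(\mathbf x)$ have nonpositive sum and are at most $Y=\log(\mathcal H^{1/d}B)$. Increase them, keeping them at most $Y$, until the sum is 0, and round to a point $\mathbf t\in\mathcal T$. Then $\|\mathbf x\|_{\mathbf t}\le e$ and $|t_i|\le dY+1$. So these solutions lie in $O((\log2\mathcal H)^d)$ balls $\|\mathbf x\|_{\mathbf t}\le e$.

All successive minima of $\|\cdot\|_{\mathbf t}$ are at least 1, and by Lemma 3 the last is at least $n^{-2}\mathcal H^{1/d}$. By Minkowski's second theorem, each ball has volume $O(\mathcal H^{-1/d})$. The total is $\ll\mathcal H^{-1/d}(\log2\mathcal H)^d\ll1$. ∎

*Proof of Theorem 3.* By Lemma 6, $F$ is totally stable. Let $E$ be the error term in the theorem, and define $B\ge1$ by $B^{n-1+\eta}=\mathcal H^cm^{1/a}$. Then
$$\mathcal H^cm^{1/a}B^{-\eta}=B^{n-1}=\mathcal H^{c(n-1)/(n-1+\eta)}\,m^{(n-1)/(d-a)}.$$
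Since $c\ge1$ and $\eta\ge1/d$, the exponent of $\mathcal H$ on the right is at most $c-1/(nd)$. This saving absorbs any fixed power of $\log2\mathcal H$. As $\log2B\ll(\log2\mathcal H)(\log2m)$, both $B^{n-1}$ and the total volume in Lemma 8 are $O(E)$.

Inside the cube $[-B,B]^n$ we use the slicing argument of Davenport [D], as in [T1, Lemma 14]. The real solutions in the cube meet each line parallel to an axis in at most $d$ intervals. On such a line, the sum and the integral of their characteristic function differ by at most $d$. Replace sums by integrals one variable at a time. This shows that the number of integral solutions in the cube differs from the volume of the real ones by at most $nd(2B+1)^{n-1}\ll E$.

Outside the cube, the real solutions have volume $O(E)$ by Lemma 8. It remains to count the integral solutions there. Each lies in a cell, and we distinguish two kinds of cell.

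Suppose that the integral solutions in the cell span $\mathbb R^n$. Let $P$ be a body from Lemma 8 containing the cell. By Lemma 1(b), $nP$ contains a basis of $\mathbb Z^n$, so $n^2P$ contains a fundamental parallelepiped. Its translates by the points of $P\cap\mathbb Z^n$ are disjoint and lie in $(n^2+1)P$. This gives the classical bound $\#(P\cap\mathbb Z^n)\ll\operatorname{vol}P$. Summing over these bodies, the cells of this kind contribute $O(E)$ solutions in all.

Suppose instead that the integral solutions in the cell span a proper subspace. Applying (5) to one of them, we find that the whole cell lies in a ball $\|\mathbf y\|_{\mathbf t}\le e^2m^{1/d}$. By Lemma 1(a) with $\mu=1$, the cell contains $O(m^{(n-1)/d})$ integral solutions. By the proposition, only $O((\log2m)^d)$ cells contain an integral solution at all. Since $a\ge1$, the cells of this kind contribute
$$\ll m^{(n-1)/d}(\log2m)^d\ll m^{(n-1)/(d-a)}\le E.\qquad∎$$
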